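\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P^3}}
\newcommand{\cO}{\mathscr O}
\newcommand{\cI}{\mathscr I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HH}{\mathrm H}
\newcommand{\h}{\mathrm h}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Buchsbaum index and Chern classes]{On the Buchsbaum index and the Chern classes of a vector bundle on $\mathbb P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

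\begin{abstract}
The Buchsbaum index of a rank 2 vector bundle $E$ on $\mathbb P^3$ is the least $k$ such that all forms of degree $k$ annihilate the graded $H^1$-module of $E$. The classification of the bundles of index at most 3 was completed by Ellia and Gruson [Rend. Istit. Mat. Univ. Trieste 47 (2015), 65--79]. We prove that a normalized bundle of index at most $k$ has $c_2\le k(k+2)/3$. This bound is sharp for every $k$, and for $c_1=0$ equality characterizes the twists of Ulrich bundles on a Veronese threefold. It follows from an inequality for the spectrum of a bundle of arbitrary rank. We also prove that the bundles of index 4 are instantons or negative instantons, and we determine their Chern classes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $S=\Bbbk[x,y,z,w]$ be the coordinate ring of $\PP$ over an algebraically closed field $\Bbbk$ of characteristic 0, and let $\fm$ be its irrelevant ideal. Consider a rank 2 vector bundle $E$ on $\PP$, normalized so that $c_1\in\{0,-1\}$. The module $M:=\HH^1_*(E)=\bigoplus_l\HH^1(E(l))$ has finite length, and the \emph{Buchsbaum index} of $E$ is
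\[
b(E):=\min\{k\ge0 \mid \fm^kM=0\}.
\]
By Horrocks' criterion, $b(E)=0$ if and only if $E$ splits. A stable $E$ with $\HH^1(E(-2))=0$ is called an \emph{instanton} if $c_1=0$, and a \emph{negative instanton} if $c_1=-1$. The bundles of small positive index are known:
\begin{enumerate}
\item[(1)] If $b(E)=1$ or $2$, then $E$ is an instanton with $c_2=b(E)$.
\item[(2)] If $b(E)=3$, then $E$ is an instanton with $3\le c_2\le5$ or a negative instanton with $c_2=2$.
\end{enumerate}
For (1) see Ellia and Fiorentini \cite{ef} and Ellia and Sarti \cite{es}. Statement (2) was conjectured by Jardim and Marchesi \cite{jm} and proved by Ellia and Gruson \cite{eg}. As the latter authors point out, such a classification must become intractable as the index grows. One can still ask how large $c_2$ can be for a given index. Bounds of this kind on the quadric threefold were obtained by Ballico, Malaspina, Valabrega and Valenzano \cite{bmvv}.

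For instantons the question is easy (see \cite{jm}). The module $M$ is generated in degree $-1$, so $b(E)\le k$ means that $M_{k-1}=0$. This forces $\chi(E(k-1))\ge0$, that is, $c_2\le k(k+2)/3$. In general, $M$ can have generators in many degrees, including nonnegative ones, and this argument breaks down. For stable bundles with $c_1=0$ and $k\ge2$, the estimates of \cite[\S2]{eg} give $M_{2k-3}=0$, hence $c_2\le4k(k-1)/3$. We prove, in Theorem~\ref{T:rank2}, that the bound for instantons holds for all bundles:
\begin{enumerate}
\item[(3)] \emph{If $b(E)\le k$, then $c_2\le k(k+2)/3$. When $c_1=0$ and $k\ge1$, equality holds if and only if $E(2k)$ is an Ulrich bundle for $\cO(k+1)$.}
\end{enumerate}
The instantons with natural cohomology of Hartshorne and Hirschowitz \cite{hh} realize every positive $c_2$ allowed by (3). So the largest $c_2$ of a bundle of index at most $k$ is exactly $\lfloor k(k+2)/3\rfloor$. If one restricts attention to $c_1=-1$, we determine the largest $c_2$ only up to an error of about $k/3$ (Remark~\ref{R:odd}).

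The proof uses the \emph{spectrum}, introduced by Barth and Elencwajg \cite{be} and extended by Hartshorne \cite{ha} and by Okonek and Spindler \cite{os}. We use a version $s\colon\Z\to\Z$ of it which is defined for any bundle $E$ and any line $L$. Write $E_L\simeq\bigoplus_\nu\cO_L(a_\nu)$. Our main technical result, Theorem~\ref{T:main}, is the following:
\begin{enumerate}
\item[(4)] \emph{If $k\ge1$, $\fm^k\HH^1_*(E)=0$ and $\gamma:=(k+3)/k$, then}
\[
\sum_{i\in\Z}s(i)\gamma^i\le\frac{k(k+2)}6\sum_\nu\gamma^{a_\nu}.
\]
\end{enumerate}
To obtain it we kill, by Horrocks' method, the part of $M$ generated in degrees $\le j$, and take the initial forms along $L$ of the sections of the resulting bundle. A Macaulay type growth estimate then gives one inequality for each $j$, and a weighted sum of these inequalities telescopes. The spectrum of $E^\vee$ is the reflection of the spectrum of $E$, so (3) follows from (4) by convexity. The same argument gives, in Theorem~\ref{T:rankr}:
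\begin{enumerate}
\item[(5)] \emph{If $E$ has rank $r$, is trivial on some line, and $\fm^k$ annihilates $\HH^1_*(E)$ and $\HH^2_*(E)$, then $c_2\le rk(k+2)/6$, with equality exactly when $E(2k)$ is Ulrich for $\cO(k+1)$.}
\end{enumerate}
That theorem also contains a bound for all semistable bundles.

For $k=4$, inequality (4) leaves only a few spectra. We examine them using the bounds of Barth \cite{ba} and Coand\u a \cite{co} for the number of generators of $M$, and obtain the next entry of the list (1)--(2) in Theorem~\ref{T:four}:
\begin{enumerate}
\item[(6)] \emph{If $E$ has rank $2$ and $b(E)=4$, then $E$ is an instanton with $4\le c_2\le8$ or a negative instanton with $c_2\in\{4,6\}$. All these values occur.}
\end{enumerate}
Jardim and Marchesi asked for which indices there are bundles other than instantons. If negative instantons are also set aside, as in \cite{eg}, the first such index is 5. Appendix~\ref{A:modules} contains the standard facts on graded modules that we need.

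\vskip2mm
\noindent
{\bf Notation.} (i) We write $\cO$ for $\cO_\PP$, and $p(l):=\dim S_l$ for $l\in\Z$.

(ii) For $f\colon\Z\to\Z$ we put $\Delta^2f(t):=f(t)-2f(t-1)+f(t-2)$. If $f(t)=0$ for $t\ll0$, then $f(l)=\sum_{t\le l}(l-t+1)\Delta^2f(t)$.

(iii) For a vector bundle $E$ of any rank, $M$ denotes $\HH^1_*(E)$, $\rho(t)$ is the number of minimal generators of $M$ of degree $t$, and $SM_{\le j}$ is the submodule generated by the elements of degree $\le j$.

(iv) A bundle $U$ is \emph{Ulrich} for $\cO(d)$ if $U(-d)$, $U(-2d)$ and $U(-3d)$ have no cohomology. A bundle has \emph{natural cohomology} if each of its twists has at most one non-zero cohomology group. Stability means slope stability.

\section{Preliminaries on spectra}\label{S:prelim}

In this section and the next, $E$ is a vector bundle of rank $r$ on $\PP$ and $L$ is an arbitrary line. We fix a decomposition $E_L=\bigoplus_{\nu=1}^r\cO_L(a_\nu)$ and choose coordinates in which $L$ is given by $x=y=0$. Thus $S=R\otimes T$, where $R:=\Bbbk[x,y]$, and $T:=\Bbbk[z,w]$ is the coordinate ring of $L$.

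\begin{definition}\label{D:spectrum}
Put $\varphi_E(t):=\h^0(E(t))-\h^1(E(t))$ and
\[
\kappa(t)=\kappa_E(t):=\h^0(E_L(t))-\Delta^2\varphi_E(t).
\]
The \emph{spectrum} of $E$ with respect to $L$ is the function $s(i)=s_E(i):=\kappa(-i-1)$.
\end{definition}

\begin{lemma}\label{L:spectrum}
The function $s$ has finite support. Moreover:

\emph{(a)} $\sum_is(i)=c_2(E)-\sum_{\mu<\nu}a_\mu a_\nu$.

\emph{(b)} $s_{E^\vee}(i)=s_E(-i)$. If $r=2$, then $s(i)=s(c_1-i)$.
\end{lemma}

\begin{proof}
The Koszul complex of $L$ gives $\Delta^2\chi(E(t))=\chi(E_L(t))$, so $\kappa(t)=0$ for $t\gg0$. For $t\ll0$ all the terms defining $\kappa(t)$ vanish.

(a) Let $E_0:=\bigoplus_\nu\cO(a_\nu)$. For $l\gg0$,
\[
\sum_t(l-t+1)\kappa(t)=\chi(E_0(l))-\chi(E(l)).
\]
By Riemann--Roch, the coefficient of $l$ on the right is $c_2(E)-c_2(E_0)$.

(b) By Serre duality, $\chi(E(t))=\varphi_E(t)-\varphi_{E^\vee}(-t-4)$. Applying $\Delta^2$ gives
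\[
\h^0(E_L(t))-\h^0(E_L^\vee(-t-2))=\Delta^2\varphi_E(t)-(\Delta^2\varphi_{E^\vee})(-t-2),
\]
that is, $\kappa_E(t)=\kappa_{E^\vee}(-t-2)$. For $r=2$, use $E^\vee\simeq E(-c_1)$ and the relation $s_{E(n)}(i)=s_E(i-n)$.
\end{proof}

\begin{remark}\label{R:classical}
Suppose that $E$ is normalized and stable of rank 2, and that $L$ is general. Then $E_L\simeq\cO_L\oplus\cO_L(c_1)$ by the Grauert--M\"ulich theorem, so $\kappa(t)=\Delta^2\h^1(E(t))$ for $t\le-1$. Together with the symmetry, this shows that $s(i)$ is the multiplicity of $i$ in the spectrum of \cite{be} and \cite[\S7]{ha}. We shall see in Corollary~\ref{C:positive} that $s\ge0$ in general. The nonnegativity of the sum in Lemma~\ref{L:spectrum}(a) goes back to Elencwajg and Forster \cite{elf}.
\end{remark}

\begin{definition}\label{D:initial}
Let $Q$ be a vector bundle on $\PP$. For $n\ge0$ one has $\cI_L^n/\cI_L^{n+1}\simeq R_n\otimes\cO_L(-n)$. Put
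\[
\mathrm{in}(Q)_{n,t}:=\operatorname{Im}\bigl(\HH^0(\cI_L^n\otimes Q(t+n))\lra R_n\otimes\HH^0(Q_L(t))\bigr).
\]
The direct sum $\mathrm{in}(Q)$ of these spaces is a bigraded $S$-submodule of $R\otimes\HH^0_*(Q_L)$, the \emph{module of initial forms along} $L$. We call $t$ the $T$-\emph{degree} and $n+t$ the \emph{degree}. A non-zero section vanishes to finite order along $L$, hence
\begin{equation}\label{E:total}
\h^0(Q(l))=\sum_{t\le l}\dim\mathrm{in}(Q)_{l-t,t}.
\end{equation}
\end{definition}

\begin{lemma}\label{L:low}
If $\HH^1(Q(t))=0$ for all $t\le j$, then
\[
\dim\mathrm{in}(Q)_{n,t}=(n+1)\Delta^2\varphi_Q(t)\quad\text{for } t\le j,\ n\ge0 .
\]
\end{lemma}

\begin{proof}
Tensor the resolution $0\to n\cO(-n-1)\to(n+1)\cO(-n)\to\cI_L^n\to0$ with $Q(t+n)$. For $t\le j$ this gives
\[
\h^0(\cI_L^n\otimes Q(t+n))=(n+1)\varphi_Q(t)-n\varphi_Q(t-1).
\]
Subtract the same formula with $(n+1,t-1)$ in place of $(n,t)$.
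\end{proof}

\section{Spectra and annihilators}\label{S:main}

The aim of this section is inequality (4). We begin by comparing the spectrum with the Hilbert function of $M/SM_{\le j}$. The discrepancy turns out to be the Hilbert function of a module whose generators we control.

We call the summand $\cO_L(a_\nu)$ of $E_L$ \emph{liftable} if the corresponding section of $E_L(-a_\nu)$ extends to a global section of $E(-a_\nu)$.

\begin{proposition}\label{P:W}
For every $j\in\Z$ there is a finitely generated graded $S$-module $W$ with the following properties.

\emph{(a)} For $l>j$,
\[
\dim W_l=\sum_{j<t\le l}(l-t+1)\kappa(t)-\dim(M/SM_{\le j})_l .
\]

\emph{(b)} $W$ has a graded filtration with successive quotients $W^0,\dots,W^r$, where $W^0$ is generated in degree $j+1$. For $\nu\ge1$, the module $W^\nu$ is generated in degree $j+1$ if $a_\nu\ge-j$, and is a quotient of $S(a_\nu)$ if $a_\nu<-j$. It is zero if $\cO_L(a_\nu)$ is liftable.
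\end{proposition}

\begin{proof}
Choose homogeneous generators of $SM_{\le j}$, of degrees $d_\mu\le j$. They define an extension
\[
0\lra E\lra Q\lra F\lra0,\qquad F:={\textstyle\bigoplus_\mu}\cO(-d_\mu),
\]
whose connecting map $\HH^0_*(F)\to M$ has image $SM_{\le j}$. Since $\HH^1_*(F)=0$, one has $\HH^1_*(Q)\simeq M/SM_{\le j}$ and $\varphi_Q(t)=\varphi_E(t)+\h^0(F(t))$. Therefore
\begin{equation}\label{E:phiQ}
\Delta^2\varphi_Q(t)=\h^0(E_L(t))+\h^0(F_L(t))-\kappa(t).
\end{equation}

Let $N\subseteq\mathrm{in}(Q)$ be the sum of the components of $T$-degree $>j$. It is an $S$-submodule. Lemma~\ref{L:low} applies to $Q$, so \eqref{E:total} gives, for $l>j$,
\begin{equation}\label{E:N}
\begin{split}
\dim N_l&=\h^0(Q(l))-\sum_{t\le j}(l-t+1)\Delta^2\varphi_Q(t)\\
&=\h^1(Q(l))+\sum_{j<t\le l}(l-t+1)\Delta^2\varphi_Q(t).
\end{split}
\end{equation}
Put $P':=R\otimes\HH^0_*(E_L)_{>j}$ and $P'':=R\otimes\HH^0_*(F_L)_{>j}$. Restricting the extension to $L$ gives an exact sequence of $S$-modules
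\[
0\lra P'\lra R\otimes\HH^0_*(Q_L)_{>j}\lra P''.
\]
Let $N':=N\cap P'$, let $N''$ be the image of $N$ in $P''$, and define
\[
W:=(P''/N'')\oplus(P'/N').
\]
Then $\dim W_l=\dim P'_l+\dim P''_l-\dim N_l$, and (a) follows from \eqref{E:phiQ} and \eqref{E:N}.

For (b), take $W^0:=P''/N''$. It is generated in degree $j+1$ because $d_\mu\le j$ for all $\mu$. Next, $P'$ is the direct sum of the modules $P^\nu:=R\otimes T(a_\nu)_{>j}$. Filter $P'/N'$ by the images of $P^1\oplus\dots\oplus P^\nu$, so that $W^\nu$ is a quotient of $P^\nu$. If $a_\nu\ge-j$ then $P^\nu$ is generated in degree $j+1$, and otherwise $P^\nu=S(a_\nu)$. Finally, if $\cO_L(a_\nu)$ is liftable, then the generator of $T(a_\nu)$ belongs to $\mathrm{in}(Q)$. Hence $P^\nu\subseteq N'$ and $W^\nu=0$.
\end{proof}

\begin{corollary}\label{C:positive}
One has $\kappa(t)\ge\rho(t)\ge0$ for all $t\in\Z$.
\end{corollary}

\begin{proof}
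For $j=t-1$, Proposition~\ref{P:W}(a) reads $\dim W_t=\kappa(t)-\rho(t)$.
\end{proof}

\begin{theorem}\label{T:main}
Let $k\ge1$, put $\gamma:=(k+3)/k$, and assume that $\fm^kM=0$. Then
\[
\sum_{i\in\Z}s(i)\gamma^i\le\frac{k(k+2)}6\,{\sum_\nu}'\gamma^{a_\nu},
\]
where $\sum'$ runs over the summands of $E_L$ that are not liftable.
\end{theorem}

\begin{proof}
For $j\in\Z$ put
\[
u_j:=\sum_{j<t\le j+k}(j+k-t+1)\kappa(t)-\dim M_{j+k}.
\]
Only finitely many $u_j$ are non-zero. Put also $\varepsilon(e):=p(e+1)-\gamma p(e)$ for $e\le k-2$, and $\varepsilon(e):=0$ for $e\ge k-1$.

\vskip2mm
\noindent
{\bf Claim.}\quad $(k+1)\kappa(j+1)+u_{j+1}-\gamma u_j\le\sum'_\nu\varepsilon(j+k+a_\nu)$ \emph{for all} $j$.

\vskip2mm
\noindent
\emph{Proof of the claim.} Let $W$ be the module given by Proposition~\ref{P:W} for this $j$. The hypothesis $\fm^kM=0$ implies that $SM_{\le j}$ vanishes in degrees $\ge j+k$. Consequently
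\[
\dim W_{j+k}=u_j,\qquad\dim W_{j+k+1}=(k+1)\kappa(j+1)+u_{j+1}.
\]
The left hand side of the claim is therefore the sum of the numbers
\[
\delta_\nu:=\dim W^\nu_{j+k+1}-\gamma\dim W^\nu_{j+k},\qquad0\le\nu\le r.
\]
If $W^\nu$ is generated in degree $j+1$, then $\delta_\nu\le0$ by Lemma~\ref{L:growth}. This covers $\nu=0$, and also those $\nu\ge1$ with $a_\nu\ge-j$, for which $\varepsilon(j+k+a_\nu)=0$.

Suppose that $W^\nu$ is a quotient of $S(a_\nu)$, and put $e:=j+k+a_\nu$. If $e<0$, then $\delta_\nu\le p(e+1)=\varepsilon(e)$. If $e\ge0$, Lemma~\ref{L:growth} gives
\[
\delta_\nu\le\Bigl(\frac{e+4}{e+1}-\gamma\Bigr)\dim W^\nu_{j+k}.
\]
For $e\ge k-1$ the factor in parentheses is $\le0$. For $e\le k-2$ it is positive, and we use $\dim W^\nu_{j+k}\le p(e)$ together with $p(e+1)/p(e)=(e+4)/(e+1)$. In all cases $\delta_\nu\le\varepsilon(e)$. Liftable summands have $\delta_\nu=0$. \hfill$\Diamond$

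\vskip2mm
Multiply the inequality of the claim by $\gamma^{-j-2}$ and sum over $j$. The terms containing the $u_j$ cancel, so the left hand side becomes $(k+1)\sum_is(i)\gamma^i$. On the right, the summand $\cO_L(a_\nu)$ contributes
\[
\gamma^{a_\nu}\sum_{e\le k-2}\bigl(\gamma^{k-2-e}p(e+1)-\gamma^{k-1-e}p(e)\bigr)=\gamma^{a_\nu}p(k-1).
\]
Since $p(k-1)=k(k+1)(k+2)/6$, the theorem follows.
\end{proof}

\section{Buchsbaum index and Chern classes, I}\label{S:bounds}

We now apply Theorem~\ref{T:main} to a bundle and to its dual. Throughout, $k\ge1$ and $\gamma=(k+3)/k$. We use the Grauert--M\"ulich--Spindler theorem \cite[Ch.~II, \S2.1]{oss}: if $E$ is semistable, $L$ is general and $a_1\ge\dots\ge a_r$, then $a_\nu-a_{\nu+1}\le1$ for all $\nu$.

\begin{theorem}\label{T:rankr}
Let $E$ be a vector bundle of rank $r$ on $\PP$ such that $\fm^k$ annihilates $\HH^1_*(E)$ and $\HH^2_*(E)$.

\emph{(a)} If $E_L\simeq(r-q)\cO_L\oplus q\cO_L(-1)$ for some line $L$, then
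\[
c_2(E)\le\binom q2+\frac{rk(k+2)}6 .
\]

\emph{(b)} For $q=0$, equality holds in \emph{(a)} if and only if $E(2k)$ is Ulrich for $\cO(k+1)$.

\emph{(c)} If $E$ is semistable, of any splitting type, then
\[
2rc_2-(r-1)c_1^2\le\frac{r^2k(k+2)}3\,\sqrt{\cosh\frac{3(r-1)}k}\,.
\]
\end{theorem}

\begin{proof}
By Serre duality, $\fm^k$ annihilates $\HH^1_*(E^\vee)$. Put $c:=k(k+2)/6$. Theorem~\ref{T:main} and Lemma~\ref{L:spectrum}(b) give
\begin{equation}\label{E:two}
\sum_is(i)\gamma^i\le c\sum_\nu\gamma^{a_\nu},\qquad
\sum_is(i)\gamma^{-i}\le c\sum_\nu\gamma^{-a_\nu}.
\end{equation}
Recall that $s\ge0$ by Corollary~\ref{C:positive}.

(a) Adding the first inequality to $\gamma^{-1}$ times the second, we get
\[
\sum_is(i)(\gamma^i+\gamma^{-1-i})\le rc(1+\gamma^{-1}).
\]
Since $\gamma^i+\gamma^{-1-i}\ge1+\gamma^{-1}$ for every integer $i$, it follows that $\sum_is(i)\le rc$. Now apply Lemma~\ref{L:spectrum}(a).

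(b) Assume that $q=0$ and $c_2=rc$. The sum of the inequalities \eqref{E:two} is $\sum_is(i)(\gamma^i+\gamma^{-i})\le2\sum_is(i)$. Hence $\kappa(-1)=rc$ and $\kappa(t)=0$ for $t\ne-1$. By Corollary~\ref{C:positive}, $M$ is generated in degree $-1$, so $M_l=0$ unless $-1\le l\le k-2$. Moreover,
\[
\varphi_E(k-1)=rp(k-1)-(k+1)\kappa(-1)=0,
\]
so $\HH^0(E(l))=0$ for $l\le k-1$. The same statements hold for $E^\vee$. By Serre duality, $E(k-1)$, $E(-2)$ and $E(-k-3)$ have no cohomology, which says that $E(2k)$ is Ulrich. Conversely, in that case
\[
\chi(E(l))=\tfrac r6(l-k+1)(l+2)(l+k+3),
\]
and Riemann--Roch gives $c_2=rc$.

(c) Take $L$ general, so that $|a_\mu-a_\nu|\le r-1$. By \eqref{E:two} and the Cauchy--Schwarz inequality,
\[
\Bigl(\sum_is(i)\Bigr)^2\le c^2\sum_{\mu,\nu}\gamma^{a_\mu-a_\nu}\le c^2r^2\cosh((r-1)\log\gamma).
\]
One has $\log\gamma\le3/k$, and Lemma~\ref{L:spectrum}(a) gives
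\[
2rc_2-(r-1)c_1^2=2r\sum_is(i)-\sum_{\mu<\nu}(a_\mu-a_\nu)^2.\qedhere
\]
\end{proof}

For a normalized bundle of rank 2, the Riemann--Roch formula is
\begin{equation}\label{E:RR}
\chi(E(l))=\Bigl(l+2+\frac{c_1}2\Bigr)\Bigl(\frac{(l+1)(l+3+c_1)}3-c_2\Bigr),
\end{equation}
and $c_2$ is even if $c_1=-1$. By \cite[Thm.~0.1]{hh}, instantons with natural cohomology exist for all $c_2\ge1$, and negative instantons with natural cohomology exist for all even $c_2\ge6$. For these bundles, $M_l\ne0$ exactly when $l\ge-1$ and $\chi(E(l))<0$.

\begin{theorem}\label{T:rank2}
Let $E$ be a normalized rank $2$ vector bundle on $\PP$ with $b(E)\le k$.

\emph{(a)} One has $c_2\le k(k+2)/3$. For $c_1=0$, equality holds if and only if $E(2k)$ is Ulrich for $\cO(k+1)$.

\emph{(b)} If $E$ is not stable and $a\ge0$ is the largest integer with $\HH^0(E(-a))\ne0$, then
\[
c_2+a(a-c_1)\le\frac{k(k+2)}{3}\cdot\frac{\gamma^{-a}}{1+\gamma^{-c_1}}\le\frac{k(k+2)}6 .
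\]

Conversely, every integer $n$ with $1\le n\le k(k+2)/3$ is the second Chern class of an instanton of index at most $k$.
\end{theorem}

\begin{proof}
(b) A non-zero section of $E(-a)$ vanishes in codimension $\ge2$. On a line $L$ avoiding its zeros, it gives a decomposition $E_L=\cO_L(a)\oplus\cO_L(c_1-a)$ whose first summand is liftable. By Lemma~\ref{L:spectrum}, $\sum_is(i)=c_2+a(a-c_1)$ and $s(i)=s(c_1-i)$. Since $\gamma^i+\gamma^{c_1-i}\ge1+\gamma^{c_1}$, Theorem~\ref{T:main} yields
\begin{equation}\label{E:unstable}
\frac{1+\gamma^{c_1}}2\sum_is(i)\le\sum_is(i)\gamma^i\le\frac{k(k+2)}6\gamma^{c_1-a}.
\end{equation}

(a) If $E$ is not stable, (b) gives strict inequality; for $c_1=0$, formula \eqref{E:RR} then shows that $\chi(E(k-1))\ne0$, so $E(2k)$ is not Ulrich. If $E$ is stable, then $E_L\simeq\cO_L\oplus\cO_L(c_1)$ for general $L$. The module $\HH^2_*(E)$ is a shift of the dual of $M$, so Theorem~\ref{T:rankr}(a),(b) applies.

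Finally, for an instanton with natural cohomology and $c_2\le k(k+2)/3$, formula \eqref{E:RR} shows that $M$ is concentrated in the $k$ degrees $-1,\dots,k-2$.
\end{proof}

\begin{corollary}
Let $Y\subset\PP$ be a locally complete intersection curve of degree $d$ with $\omega_Y\simeq\cO_Y(e)$. If $\fm^k\HH^1_*(\cI_Y)=0$, then
\[
d\le\frac{(e+4)^2}4+\Bigl\lfloor\frac{k(k+2)}3\Bigr\rfloor .
\]
For each $k$ and all large even $e$, equality is attained by smooth curves.
\end{corollary}

\begin{proof}
By the Serre correspondence, $Y$ is the zero scheme of a section of a rank 2 bundle with Chern classes $e+4$ and $d$, whose $\HH^1$-module is a shift of $\HH^1_*(\cI_Y)$. The number $4c_2-c_1^2$ is invariant under twisting, so Theorem~\ref{T:rank2}(a) applies. For equality, take general sections of high twists of an instanton of index $\le k$ with $c_2=\lfloor k(k+2)/3\rfloor$.
\end{proof}

\begin{remark}\label{R:odd}
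For $c_1=-1$, the bundles of \cite{hh} realize every even $c_2$ with $6\le c_2\le k(k+1)/3$ in index at most $k$. We do not know whether the even values with $k(k+1)/3<c_2\le k(k+2)/3$ can occur for $k\ge6$. There is no such value for $k=5$, and the value $8$ for $k=4$ is excluded below.
\end{remark}

\section{Buchsbaum index and Chern classes, II}\label{S:four}

This section treats the bundles of index 4. From now on $E$ is a normalized rank 2 bundle which does not split. When $E$ is stable, $s$ is its spectrum with respect to a general line, and $m\ge0$ is defined by requiring that $-m-1$ be the lowest degree of $M$. Thus $m$ is the largest integer with $s(m)\ne0$, and we have to prove that $b(E)\le4$ forces $E$ to be stable with $m=0$. We first collect the results that we quote.

\begin{remark}\label{R:monad}
(a) $E$ is the cohomology of a minimal Horrocks monad
\[
0\lra C^\vee(c_1)\overset\alpha\lra B\overset\beta\lra C\lra0,
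\]
where $C=\bigoplus_t\rho(t)\cO(-t)$ and $B=\bigoplus_in_i\cO(i)\simeq B^\vee(c_1)$. The map $\alpha$ is injective on fibres, $\rk B=2\rk C+2$, and $\HH^0_*(\beta)$ is a minimal presentation of $M$. See \cite{bh}, \cite{ra} or \cite[\S2]{eg}.

(b) If $E$ is stable, then $s(i)\ge1$ for $0\le i\le m$ \cite[Thm.~7.5]{ha}. If also $m\ge1$, then $\rho(-1)\le s(0)-1$. This is due to Barth \cite{ba}; see \cite[Prop.~3.1]{hr} and, for $c_1=-1$, \cite[\S2]{eg}.

(c) If $E$ is stable with $c_1=0$, then $\rho(t)\le\max(s(t+1)-2,0)$ for $t\ge0$, by Coand\u a \cite[Thm.~2.7(c)]{co}.

(d) A negative instanton with $4\le c_2\le8$ has $\rho(0)\le c_2/2-1$, by Ellia and Gruson \cite[\S5]{eg}.

(e) Assume that $E$ is stable with $m=1$. Then $n_i=0$ for $i\ge2$ by minimality. Since $\dim M_{-2}=s(1)$ and $\dim M_{-1}=s(0)+2s(1)$, counting the relations of degree $-1$ gives
\begin{equation}\label{E:n1}
n_1=2s(1)-s(0)+\rho(-1)\le2s(1)-1 .
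\end{equation}
\end{remark}

The next lemma is the usual argument with an unstable plane; compare \cite[\S4]{eg}.

\begin{lemma}\label{L:plane}
Let $E$ be stable with $m\ge1$, and assume that the equation of a plane $H$ kills a non-zero element of $M_{-m-1}$. Then there is an exact sequence
\[
0\lra\cO_H(m)\lra E_H\lra\cI_{Z,H}(c_1-m)\lra0
\]
with $Z\subset H$ of length $c_2+m(m-c_1)$. If $l\ge m$ and $M_l=0$, then $Z$ imposes independent conditions on the forms of degree $l+c_1-m$ on $H$.
\end{lemma}

\begin{proof}
The restriction sequence gives $\HH^0(E_H(-m))\ne0$ and $\HH^0(E_H(-m-1))=0$, which proves the first assertion. For $l\ge m$, the space $\HH^2(E(l-1))$ is dual to $M_{-l-3-c_1}=0$. So $M_l=0$ implies $\HH^1(E_H(l))=0$, and hence $\HH^1(\cI_{Z,H}(l+c_1-m))=0$.
\end{proof}

\begin{proposition}\label{P:stable}
If $b(E)\le4$, then $E$ is stable.
\end{proposition}

\begin{proof}
Otherwise, let $a\ge0$ be as in Theorem~\ref{T:rank2}(b), and let $Y$ be the zero curve of a section of $E(-a)$. It has degree $d=c_2+a(a-c_1)$. Moreover, $\omega_Y\simeq\cO_Y(c_1-2a-4)$ and $M\simeq\HH^1_*(\cI_Y)(c_1-a)$. With $k=4$ and $\gamma=7/4$, that theorem gives $d\le2$, except when $c_1=a=0$, where it gives $d\le4$.

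If $d=4$, equality holds throughout \eqref{E:unstable}. Then $s$ is concentrated at $0$, and $M_{-2}=0$ by Corollary~\ref{C:positive}. Thus $\HH^0(\cO_Y(-2))=0$, and by duality $\HH^1(\cO_Y(-2))=0$. So $\cO_Y(-1)$ is $0$-regular, hence globally generated, which is absurd.

Along a generically reduced component $X$ of $Y$, the inclusion $\omega_X\subseteq\omega_Y|_X$ would give $2p_a(X)-2\le-4\deg X$, which is impossible. So $Y$ is a double or triple structure on a line $\Lambda$. Being locally a complete intersection, it is primitive \cite{bf}. This means that the powers of $\cI_\Lambda\cO_Y$ have successive quotients $\cO_\Lambda(ie)$, $0\le i<d$, for some integer $e$, and then $\omega_Y|_\Lambda\simeq\cO_\Lambda(-2-(d-1)e)$. The epimorphism $\cI_\Lambda/\cI_\Lambda^2\to\cO_\Lambda(e)$ is given by coprime binary forms $f,g$ of degree $e+1$.

If $d=2$, then $e\ge2$ and $M$ is a shift of $S/(I_\Lambda,f,g)$. Hence $b(E)=2e+1\ge5$.

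If $d=3$, then $c_1=a=0$ and $e=1$. Let $\xi\in\HH^0(\cO_Y(-2))=M_{-2}$ generate $\cI_\Lambda^2\cO_Y\simeq\cO_\Lambda(2)$. The subspace $S_4\xi\subseteq\HH^0(\cO_Y(2))$ has dimension 5. Since $f,g$ have no linear syzygy, a quadric whose restriction to $Y$ lies in this subspace belongs to $(I_\Lambda^2)_2$, which has dimension 3. Hence $\fm^4\xi\ne0$ in $M$, a contradiction.
\end{proof}

In the next two proofs we put $M':=M/SM_{\le-2}$. Its presentation is obtained from $\beta$ by deleting rows. If $b(E)\le4$, then
\begin{equation}\label{E:M2}
M_2\simeq M'_2 .
\end{equation}

\begin{proposition}\label{P:even}
If $b(E)\le4$ and $c_1=0$, then $E$ is an instanton.
\end{proposition}

\begin{proof}
Suppose that $m\ge1$. Theorem~\ref{T:main} gives
\[
s(0)+\sum_{i\ge1}\bigl((7/4)^i+(4/7)^i\bigr)s(i)\le8.
\]
By Remark~\ref{R:monad}(b), this leaves the four cases below. In the first three, $M$ is generated in negative degrees by Remark~\ref{R:monad}(c), so $M_3=0$. In all four, \eqref{E:RR} gives
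\begin{equation}\label{E:dimM2}
\dim M_2=\h^0(E(2))+4c_2-20 .
\end{equation}

\vskip2mm
\noindent
{\bf Case 1.}\quad $m=2$, $s(1)=s(2)=1$.

Here $\dim M_{-3}=1$ and $\dim M_{-2}=3$, so a linear form kills $M_{-3}$. Lemma~\ref{L:plane} with $l=3$ gives $c_2+4\le3$, which is false.

\vskip2mm
\noindent
{\bf Case 2.}\quad $m=1$, $s(1)=1$, $3\le c_2\le7$.

Let $\xi$ span $M_{-2}$. Assume first that a linear form kills $\xi$. The scheme $Z$ of Lemma~\ref{L:plane} has length $c_2+1$ and imposes independent conditions on conics. The image $\bar\xi$ of $\xi$ in $\HH^1(\cI_{Z,H}(-3))=\HH^0(\cO_Z(-3))$ is non-zero. Since $\fm^4\xi=0$, the space $S_4\bar\xi=\HH^0(\cO_Z(4))\bar\xi$ consists of restrictions of linear forms. This space is a non-zero $\cO_Z$-module, so it contains a submodule of length 1. The corresponding line meets $Z$ in a scheme of length $c_2$, which forces $c_2=3$. Then $s(0)=1$, so $\rho(-1)=0$, $M'=0$ and $M_2=0$. Lemma~\ref{L:plane} with $l=2$ now gives $4\le3$.

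So no linear form kills $\xi$. Then $n_1=0$, the bundle $B$ is trivial, and $\rho(-1)=c_2-4\le3$. Lemma~\ref{L:linear}(b) gives $M'_2=0$. Hence $M_2=0$, and $c_2\in\{4,5\}$ by \eqref{E:dimM2}. If $c_2=4$, then $M(-2)$ is the quotient of $S$ by a regular sequence of four quadrics, so $M_2\ne0$.

If $c_2=5$, then $\h^0(E(2))=0$ and $\beta$ is a map $6\cO\to\cO(2)\oplus\cO(1)$. We may assume that its linear row is $(x,y,z,w,0,0)$. Let $f,g$ be the last two entries of its quadratic row. Then $v:=(0,0,0,0,g,-f)$ is a non-zero section of $(\Ker\beta)(2)$, so $v=\alpha(\lambda,\ell)$ with $\lambda\in\Bbbk$ and $\ell\in S_1$. As $v$ has zeros, $\lambda=0$. But then the restriction of $\alpha$ to $\cO(-1)$ has at most two non-zero entries, and cannot be injective on all fibres.

\vskip2mm
\noindent
{\bf Case 3.}\quad $m=1$, $s(1)=2$, $5\le c_2\le7$.

Here $\rho(-1)\le c_2-5$ and $n_1=8-c_2+\rho(-1)$. We observe that $n_1=3$ implies $\HH^0(E(1))\ne0$. In fact, $\beta$ maps $3\cO(1)$ into $2\cO(2)$, and a $2\times3$ matrix of linear forms has a non-zero quadratic syzygy. This section of $(\Ker\beta)(1)$ has zeros, whereas the non-zero elements of $\alpha(\HH^0(C^\vee(1)))$ have none.

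If $\rho(-1)=0$, then $M_2=0$. By \eqref{E:dimM2}, $c_2=5$ and $\HH^0(E(2))=0$. Since $n_1=3$, this contradicts the observation.

If $\rho(-1)=1$, then $c_2\ge6$ and $M'\simeq(S/J)(1)$, where $J$ is $\fm$-primary and is generated by linear forms and $n_1\le3$ quadrics. So $J$ contains a complete intersection of type $(1,2,2,2)$, and $\dim M'_2\le1$. However, $\dim M_2\ge4$.

If $\rho(-1)=2$, then $c_2=7$ and $n_1=3$. Hence $\h^0(E(3))\ge10$, while $M_3=0$ gives $\h^0(E(3))=\chi(E(3))=5$.

\vskip2mm
\noindent
{\bf Case 4.}\quad $m=1$, $s(1)=3$, $s(0)=1$.

By Remark~\ref{R:monad}(b),(c), $M'$ has at most one generator, of degree 0. Its relations come from $n_1\cO(-1)$, so they are linear and $M'_2=0$. However, $c_2=7$ gives $\dim M_2\ge8$.
\end{proof}

\begin{proposition}\label{P:odd}
If $b(E)\le4$ and $c_1=-1$, then $E$ is a negative instanton with $c_2\le6$.
\end{proposition}

\begin{proof}
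Theorem~\ref{T:main} gives
\[
\sum_{i\ge0}\bigl((7/4)^i+(4/7)^{i+1}\bigr)s(i)\le44/7.
\]
Suppose that $m\ge1$. Then $m=1$, and $(s(0),s(1))$ is $(1,1)$, $(2,1)$ or $(1,2)$. We have
\[
B=n_1\cO(1)\oplus n_0\cO\oplus n_0\cO(-1)\oplus n_1\cO(-2),
\]
with $n_1\le3$ by \eqref{E:n1}. Corollary~\ref{C:positive} gives $\rho(t)=0$ for $t\ge2$. Since $\beta$ induces an epimorphism $n_1\cO(-2)\to\rho(1)\cO(-1)$, Lemma~\ref{L:linear}(a) gives $\rho(1)=0$. Hence $M_4=0$.

If $\rho(-1)\ne0$, then $(s(0),s(1))=(2,1)$, $c_2=6$ and $n_1=1$. So a linear form kills $M_{-2}$, and Lemma~\ref{L:plane} with $l=4$ gives $8\le6$. Thus $\rho(-1)=0$, and $M'$ is presented by an epimorphism
\[
n_0\cO(-1)\oplus n_1\cO(-2)\lra\rho(0)\cO,\qquad n_0+n_1=\rho(0)+s(1)+1 .
\]

If $s(1)=1$, Lemma~\ref{L:linear}(a) gives $\rho(0)=0$, so $M_2=0$. For $s(0)=2$ this contradicts $\chi(E(2))=-7$. For $s(0)=1$ one has $c_2=4$ and $n_1=1$, and Lemma~\ref{L:plane} with $l=2$ gives $6\le1$.

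If $s(1)=2$, then $c_2=6$, $n_1=3$ and $n_0=\rho(0)\le\kappa(0)=1$. So $M'$ is zero or a complete intersection of type $(1,2,2,2)$, and $\dim M'_2\le3$. This again contradicts $\chi(E(2))=-7$.

Therefore $m=0$. It remains to exclude $c_2=8$. In that case $M$ is generated in degrees $-1$ and $0$, and $B=n_0\cO\oplus n_0\cO(-1)$. The module $M/SM_{-1}$ has linear relations and, by Remark~\ref{R:monad}(d), at most three generators. By Lemma~\ref{L:linear}(b) it vanishes in degree 3. Since $\fm^4M_{-1}=0$, we get $M_3=0$, contradicting $\chi(E(3))=-6$.
\end{proof}

\begin{theorem}\label{T:four}
A normalized rank $2$ vector bundle on $\PP$ of index $4$ is an instanton with $4\le c_2\le8$ or a negative instanton with $c_2\in\{4,6\}$. Each of these seven possibilities occurs. There are stable bundles of index $5$ with $\HH^1(E(-2))\ne0$.
\end{theorem}

\begin{proof}
An instanton has $b(E)\le c_2$ by Lemma~\ref{L:linear}(b), and a negative instanton with $c_2=2$ has index 3 \cite{eg}. So the first assertion follows from Theorem~\ref{T:rank2} and Propositions~\ref{P:stable}--\ref{P:odd}.

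For an instanton, $M$ is generated in degree $-1$, so the index is 4 exactly when $M_2\ne0$ and $M_3=0$. For $c_2=6,7,8$ this holds if the cohomology is natural. For $c_2=4,5$, take the instanton associated with a union $Y$ of $c_2+1$ disjoint lines, so that $M_l=\HH^1(\cI_Y(l+1))$. Five lines of one ruling of a smooth quadric have the required cohomology. So do six general lines, which have maximal rank by \cite{hh2}.

For $c_1=-1$, in view of (1) and (2), it suffices to find bundles with $M$ concentrated in degrees $-1,\dots,2$. For $c_2=6$, take one with natural cohomology. For $c_2=4$, take the bundle associated with a union $Y$ of three general conics, so that again $M_l=\HH^1(\cI_Y(l+1))$. Use the residual sequences for the planes of two of the conics. They reduce the vanishing of $\HH^1(\cI_Y(n))$ for $n\ge4$ to the facts that four non-collinear points of a plane impose independent conditions in degrees $\ge2$, and that two points do so in degrees $\ge1$.

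Finally, pull back a null correlation bundle by a finite map $\PP\to\PP$ given by four quadrics. The result has a monad $\cO(-2)\to4\cO\to\cO(2)$ and is stable. Its module $M(-2)$ is the quotient of $S$ by these quadrics, so its index is 5.
\end{proof}

\appendix
\section{Two lemmas on graded modules}\label{A:modules}

The first lemma is a weak form of Macaulay's growth theorem. We include the short counting argument that proves it.

\begin{lemma}\label{L:growth}
Let $N$ be a finitely generated graded $S$-module generated in degree $d$. Then, for $e\ge0$,
\[
\dim N_{d+e+1}\le\frac{e+4}{e+1}\dim N_{d+e}.
\]
\end{lemma}

\begin{proof}
We may assume that $d=0$. Filtering $N$ by cyclic modules and passing to initial ideals, we may also assume that $N=S/I$ with $I$ a monomial ideal. Let $\mathcal B_e\subset\mathbb N^4$ be the set of exponents of the monomials of degree $e$ outside $I$. If $v\in\mathcal B_{e+1}$ and $v_i>0$, then lowering $v_i$ by 1 gives an element of $\mathcal B_e$. Hence
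\[
(e+1)|\mathcal B_{e+1}|=\sum_{v\in\mathcal B_{e+1}}\sum_{i=1}^4v_i\le\sum_{u\in\mathcal B_e}\sum_{i=1}^4(u_i+1)=(e+4)|\mathcal B_e|.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:linear}
Let $\psi\colon F\to G$ be an epimorphism of direct sums of line bundles on $\PP$, given by forms of positive degree, with $g:=\rk G\ge1$.

\emph{(a)} One has $\rk F\ge g+3$.

\emph{(b)} If $F=n\cO(-1)$ and $G=g\cO$, then the cokernel of $\HH^0_*(\psi)$ vanishes in degrees $\ge g$.
\end{lemma}

\begin{proof}
(a) The ideal of maximal minors of $\psi$ is $\fm$-primary, and its height is at most $\rk F-g+1$.

(b) The Buchsbaum--Rim complex of $\psi$ is exact as a complex of sheaves. It resolves $\Ker\psi$ by sums of copies of $\cO(-g-1),\cO(-g-2),\dots$, in this order. Since $\HH^1(\cO(l-g-1))$, $\HH^2(\cO(l-g-2))$ and $\HH^3(\cO(l-g-3))$ vanish for $l\ge g$, so does $\HH^1((\Ker\psi)(l))$.
\end{proof}

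\end{document}
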